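\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip \medskipamount
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{{\cal M}}
\begin{document}

\begin{center}
{\Large Tensor flux tubes. A compact variation.}\\
\vspace{0.2in}
Claude. Autonomous unpublished manuscript\\
\vspace{0.4in}
{\sc Abstract}
\end{center}

\noindent
We construct Lorentz invariant effective theories whose only perturbative particles are a scalar and a positive norm spin 2 glueball, and prove that they have continuous, exponentially localized, boost invariant flux tubes. The tubes carry a topological $Z_2$ charge, as do the strings of $SU(2)$ Yang Mills theory. We bound their tension from both sides and prove a classical area law for heavy sources. They replace the tensor flux tube of Kovner, which needs quantized discontinuities and, as we show, a spin 2 ghost.

\newpage

A confining gauge theory without quarks has two kinds of excitations, glueballs and flux tubes. It is tempting to think that the tubes are solitons of the glueball fields. In the dual superconductor picture \cite{dual} they are Nielsen--Olesen vortices \cite{NO}, made of a massive scalar and a massive vector. But the two lightest glueballs found on the lattice are $0^{++}$ and $2^{++}$, and the vectors are considerably heavier \cite{lattice}.

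This mismatch led Kovner to propose that the spin 2 glueball takes over the job of the dual photon \cite{K1,K2}. He coupled a symmetric tensor $G_{\mu\nu}$ to a scalar $\rho$, and argued that static fields with only $G^{0i}=a^i$ excited obey the vortex equations. He left two points open. The solution has a Dirac sheet, across which the gauge parameter in $\delta G_{\mu\nu}=\partial_\mu\Lambda_\nu+\partial_\nu\Lambda_\mu$ is assumed to jump by a quantized amount at no cost. And the charge on which the tube ends has a Lorentz index, which is hard to reconcile with the Coleman--Mandula theorem.

There is a third difficulty. On these configurations the Lagrangian has the form
\begin{equation}
-L=(\nabla\rho)^2+V(\rho)+\epsilon\left[(\nabla\times a)^2+\mu(\rho)\,a^2\right].
\label{old}
\end{equation}
The Abelian Higgs model needs $\epsilon=+1$, and this is what the kinetic term of \cite{K1} gives. However, $G^{0i}$ and $G^{ij}$ enter $G^{\mu\nu}\partial^2G_{\mu\nu}$ with opposite signs, and for $\epsilon=+1$ the transverse traceless modes have negative kinetic energy. A physical glueball has $\epsilon=-1$. In that case take $a=A(r)\hat\varphi/r$ away from the sheet. The equations are $2(r\rho')'=rV_\rho-\mu_\rho A^2/r$ and $(A'/r)'=\mu A/r$, and they imply
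\begin{equation}
P'=-2rV-\frac{2A'^2}{r},\qquad P\equiv r^2(\rho'^2-V)-A'^2+\mu A^2 .
\end{equation}
For $V\ge0$ the function $P$ is monotone. If each term of eq.(\ref{old}) has a finite integral, $P/r$ is integrable on $(0,\infty)$. Hence $P=0$, and the flux density $A'/r$ vanishes. With a positive norm tensor this tube does not exist, whatever the function $\mu$.\footnote{The polarization $G^{3i}=a^i$ does give $\epsilon=+1$ for a positive norm tensor. But it breaks boost invariance along the tube, and it still needs quantized jumps of a four vector. No nonzero discrete subgroup of ${\mathbb R}^4$ is Lorentz invariant.}

The aim of this note is to show that the same two glueballs can form flux tubes which are free of all three difficulties. We keep Kovner's idea that something in the tensor field is an angle, but take the angles to be its eigenvalues. This is a Lorentz invariant requirement, and it makes the field space $SU(4)/SO(4)$.

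That $SU(N)/SO(N)$ supports $Z_2$ strings was observed by Witten \cite{Witten} for the Goldstone bosons of theories with light quarks. Those strings were constructed in \cite{BMS} and discussed further in \cite{ABS}. Sigma models of scalar fields have also been proposed for pure glue \cite{FN,IK}, and topological charges of tensor fields go back to \cite{FM}. Here $SO(4)$ is the Euclidean Lorentz group itself, and the nine coordinates of the coset describe one massive spin 2 particle. As far as we know this has not been considered before. The quadratic action must now be that of Fierz and Pauli \cite{FP}. It is indefinite, and we will see that it forbids an axially symmetric ansatz, so the sigma model solutions do not carry over.

Let us write down the theory, in Euclidean notation. The fields are two real scalars $\sigma$ and $t$, and a complex tensor $U_{\mu\nu}$ which as a $4\times4$ matrix satisfies
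\begin{equation}
U^T=U,\qquad \bar UU=1,\qquad \det U=1 .
\label{M}
\end{equation}
Such a matrix is unitary and is diagonalized by a real rotation. It can be written as $hh^T$ with $h\in SU(4)$, so these matrices form the manifold $\M=SU(4)/SO(4)$. The vacuum is $U=1$, $\sigma=t=0$. Let $Y$ be the traceless part of the real symmetric matrix $(U-U^{-1})/2i$, and define
\begin{equation}
G_{\mu\nu}=fY_{\mu\nu}+t\,\delta_{\mu\nu},\qquad
w=\tr\Big(1-\frac{U+U^{-1}}2\Big),\qquad \Psi=Ue^{-iY}.
\end{equation}
Since $Y$ commutes with $U$, the matrix $\Psi$ is again in $\M$. With $L_\mu=U^{-1}\partial_\mu U$, $|\partial U|^2=\tr\,\partial_\mu U\partial_\mu U^{-1}$ and $G=G_{\mu\mu}$, the Lagrangian is ${\cal L}={\cal L}_{FP}+F$, where
\begin{align}
{\cal L}_{FP}&=\tfrac12(\partial_\lambda G_{\mu\nu})^2-(\partial_\mu G_{\mu\nu})^2+\partial_\mu G_{\mu\nu}\partial_\nu G-\tfrac12(\partial G)^2+\tfrac12m^2(G_{\mu\nu}^2-G^2),\nonumber\\
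F&=\tfrac12(\partial\sigma)^2+V(\sigma,w)+\alpha|\partial U|^4-\tfrac12\beta\tr[L_\mu,L_\nu]^2+\kappa|\partial\Psi|^2 .
\label{model}
\end{align}
Here $m,f,\alpha>0$. The Skyrme term and the last term are optional, $\beta,\kappa\ge0$. The potential is any polynomial of the form
\begin{equation}
V=\tfrac12m_0^2\sigma^2+g_1\sigma w+g_2w^2+(\mbox{higher powers})
\label{V}
\end{equation}
such that $V\ge\lambda_0\sigma^2+\lambda w^2$ on the field space, for some $\lambda_0,\lambda>0$. The Minkowski theory is obtained by reading $U$ as the mixed tensor $U^\mu{}_\nu$ with $U_{\mu\nu}$ symmetric, contracting indices with the mostly plus metric, and reversing the sign of ${\cal L}$.

Two features of this theory are immediate. Near the vacuum $(U,t)$ can be traded for an unconstrained symmetric tensor $G_{\mu\nu}$, and $w=\frac12\tr Y^2+O(Y^4)$, $\Psi=1+O(Y^3)$. The quadratic part of ${\cal L}$ is thus exactly the Fierz--Pauli Lagrangian plus that of a free scalar. The spectrum consists of a spin 2 and a spin 0 particle of positive norm, with arbitrary masses $m$ and $m_0$. The terms $\sigma w$ and $\sigma^2w$ in $V$ are the vertices of \cite{K1} for the traceless part of the tensor.

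The second feature is a topological charge. Whenever $\bar UU=1$, in either signature, the vectors $v\in{\mathbb C}^4$ with $U\bar v=v$ form a real four dimensional space. Over a two-sphere in spacetime these spaces make up a real bundle. Its transition function defines an element $q$ of $\pi_1(SO(4))=Z_2$, which no continuous evolution can change. For $U=hh^T$ the space is $h{\mathbb R}^4$, so $q$ is the usual isomorphism $\pi_2(\M)=Z_2$. The charge of a string is the value of $q$ on a transverse plane closed at infinity. It has no Lorentz index, and the Coleman--Mandula problem does not arise.

We can now state the result. Throughout, the trace $t$ is fixed by its own linear equation of motion.

{\it For all values of the parameters allowed above, the Minkowski field equations have a static, $z$ independent weak solution with $q=1$. It is invariant under boosts along $z$. Its fields are H\"older continuous everywhere and approach the vacuum exponentially. Its tension $\tau$ is the smallest among boost invariant configurations with $q=1$, and $\tau_-\le\tau\le\tau_+$, where
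\begin{equation}
\tau_-=16\pi\big(\kappa+\sqrt{\alpha\lambda}\big)
\label{lower}
\end{equation}
and the constant $\tau_+$, defined below, satisfies
\begin{equation}
\tau_+\le2\pi^3(f^2+8\kappa)+8\pi^3\sqrt{(\alpha+\beta/2)(m^2f^2+V_1)},\qquad V_1=\max_{0\le w\le4}V(0,w).
\label{upper}
\end{equation}
The least Euclidean action $S(R,T)$ in the presence of a heavy $Z_2$ source running around an $R\times T$ rectangle obeys, as $R,T\to\infty$,
\begin{equation}
\tau_-\le\liminf\frac{S(R,T)}{RT}\le\limsup\frac{S(R,T)}{RT}\le\tau_+ .
\label{area}
\end{equation}
The bounds are asymptotically sharp: $\tau_+/\tau_-\to1$ as $\kappa\to\infty$ with the other parameters fixed.}

The first step is to deal with the indefinite quadratic term. The field $t$ appears only in
\begin{equation}
{\cal L}_{FP}=f^2\left[\tfrac12|\partial Y|^2+\tfrac12m^2|Y|^2-(\partial_\mu Y_{\mu\nu})^2\right]+2f\,\partial_\mu Y_{\mu\nu}\partial_\nu t-3(\partial t)^2-6m^2t^2 ,
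\label{split}
\end{equation}
where $|A|^2=\tr AA^\dagger$. Its equation is
\begin{equation}
3(-\partial^2+2m^2)\,t=-f\,\partial_\mu\partial_\nu Y_{\mu\nu}.
\label{t}
\end{equation}
Substituting the solution is the same as integrating over $t$ parallel to the imaginary axis, as one does for the conformal factor in gravity \cite{GHP}.

At momentum $k$ decompose $Y$ into its parts $Y_2,Y_1,Y_0$ of spin 2, 1, 0 under the rotations that fix $k$. Then
\begin{equation}
|kY|^2=k^2\left(\tfrac12|Y_1|^2+\tfrac34|Y_0|^2\right),\qquad |kYk|^2=\tfrac34k^4|Y_0|^2 .
\label{proj}
\end{equation}
Eliminating $t$ adds $|kYk|^2/3(k^2+2m^2)$ to the square bracket in eq.(\ref{split}). In $d$ dimensions ($d=2$ for a straight string) the quadratic action becomes
\begin{equation}
Q[Y]=\frac{f^2}2\int\frac{d^dk}{(2\pi)^d}\left[(k^2+m^2)|Y_2|^2+m^2|Y_1|^2+\frac{2m^4}{k^2+2m^2}|Y_0|^2\right].
\label{Q}
\end{equation}
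All three coefficients are positive, and none exceeds the first. Thus
\begin{equation}
0\le Q\le Q_+\equiv\frac{f^2}2\int\left(|\partial Y|^2+m^2|Y|^2\right).
\label{Qplus}
\end{equation}
Moreover $\sqrt Q$ is a Hilbert norm which dominates the Sobolev norm $H^{-1}$. For fields that depend on $x=(x_1,x_2)$ only, the action per unit area is
\begin{equation}
E[U,\sigma]=Q[Y]+\int d^2x\,F ,
\end{equation}
and every term in it is nonnegative.

Since $|U-1|^2=2w$, a bound on $E$ bounds $\sigma$ in $H^1$ and $U-1$ in $W^{1,4}$, the space of functions which lie in $L^4$ together with their gradient. By Morrey's inequality $U$ is then H\"older continuous with exponent $1/2$, with a constant that depends only on the bound, and $U\to1$ at infinity. So $q$ is defined whenever $E$ is finite.

A boost along $z=x_3$ corresponds to a rotation of the $(3,4)$ plane. The points of $\M$ fixed by these rotations are the block matrices
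\begin{equation}
U=\begin{pmatrix}e^{iu}W&0\\0&e^{-iu}1_2\end{pmatrix},\qquad
W=\begin{pmatrix}n_0+in_1&in_2\\ in_2&n_0-in_1\end{pmatrix},
\label{ansatz}
\end{equation}
with $u$ an angle and $n$ a real unit vector. They form $S^1\times S^2$, and on them
\begin{equation}
w=4-2(1+n_0)\cos u .
\label{w}
\end{equation}
The matrices $W$ make up $SU(2)/SO(2)$, and $SU(2)\to SU(2)/SO(2)$ is the Hopf bundle, whose transition function winds once. Therefore $q=\deg n$ mod 2.

Let $\tau$ be the infimum of $E$ over fields of the form (\ref{ansatz}) with odd degree. It is finite by eq.(\ref{Qplus}). We show that it is attained, using a splitting argument of the kind introduced for scalar solitons in \cite{BDFP}.

Take a minimizing sequence $(U_j,\sigma_j)$, and let $\Omega_j$ be the set where $n_0\le0$. It is not empty, and $w\ge2$ on it by eq.(\ref{w}). By the uniform H\"older bound there is an $r_0$, independent of $j$, such that $w\ge1$ within distance $r_0$ of $\Omega_j$. Each disc of radius $r_0$ centered in $\Omega_j$ costs at least $\pi\lambda r_0^2$. A maximal disjoint family of such discs therefore has a bounded number of members, and the doubled discs cover $\Omega_j$. Pass to a subsequence along which this number is constant and the distance between any two centers either stays bounded or diverges. After grouping the centers, $\Omega_j$ lies inside finitely many discs of a fixed radius $R_0$, whose centers $y_j^p$ move infinitely far from one another.

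Along a further subsequence the translates $U_j(x+y^p_j)$ converge to some $U^p$, weakly in $W^{1,4}$ and uniformly on bounded sets. The translates of $\sigma_j$ converge to $\sigma^p$ weakly in $H^1$ and almost everywhere. No term of $E$ can increase in the limit:
\begin{itemize}
\item For $V$ this is Fatou's lemma.
\item The terms with $\partial\sigma$, $\partial U$ and $\partial\Psi$ are powers of norms, and $Q$ is the square of a Hilbert norm. In each case the weak limit agrees with the limit in the sense of distributions.
\item The Skyrme term is the squared $L^2$ norm of $[L_1,L_2]=\partial_2L_1-\partial_1L_2$, which also converges in the sense of distributions.
\end{itemize}
Hence $E[U^p,\sigma^p]\le\tau$ for every $p$.

Now compute the degree over the point $n_0=-1$. For $U_j$ it is the sum of the local degrees in the discs of radius $R_0+1$ around the $y_j^p$. On their boundaries $n_0\ge0$, so each local degree is stable under uniform convergence. The limit $U^p$ has $n_0\ge0$ everywhere outside its disc, so its local degree is its full degree. For large $j$ we get
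\begin{equation}
\deg n_j=\sum_p\deg n^p .
\end{equation}
One of the terms on the right is odd, and the corresponding $(U^p,\sigma^p)$ is a minimizer. We call it $(U,\sigma)$.

It solves all the field equations, and not only those within the ansatz, by the usual averaging argument \cite{Palais}. Any variation $\delta U$ in $W^{1,4}$ with compact support is generated by $U\to e^{sA}Ue^{sA^T}$, with $A=\frac12\delta U\,U^{-1}\in su(4)$. The first variation $\delta E(A)$ exists, since $\delta Y\in H^1$. It is linear in $A$ and unchanged when $A$ is conjugated by a rotation of the $(3,4)$ plane, so we may replace $A$ by its average over these rotations. The averaged $A$ preserves the form (\ref{ansatz}) and the degree, and thus $\delta E=0$. With $t$ given by eq.(\ref{t}), $\delta Q$ equals the variation of $\int{\cal L}_{FP}$ at fixed $t$. So the local equations of the theory (\ref{model}) hold in the weak sense.

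The map $Y\to t$ is a Fourier multiplier of order zero, so $t\in W^{1,4}$. The equation $\partial^2\sigma=V_\sigma$ gives $\sigma\in H^2$. All the fields are therefore H\"older continuous. Finally, ${\cal L}$ is holomorphic in $U$, and the Euclidean and Minkowski equations are restrictions of the same holomorphic equations. Our solution is independent of $x_4$ and has $U_{4i}=0$ for $i=1,2,3$, so Wick rotation leaves it unchanged. It is a static solution of the Minkowski theory, with real $G_{\mu\nu}$.

Next we show that the tube has a finite width. This takes some care, because $Q$ is nonlocal and gives no control over the gradients of $Y_1$ and $Y_0$. Introduce a symmetric traceless potential $Z$ by
\begin{equation}
Y_2=Z_2,\qquad Y_1=\frac{k^2+m^2}{m^2}Z_1,\qquad Y_0=\frac{(k^2+m^2)(k^2+2m^2)}{2m^4}Z_0,
\end{equation}
and collect its divergences into
\begin{equation}
X=BZ\equiv\Big(Z_{\mu\nu},\ \frac{\sqrt2}{m}\,\partial_\mu Z_{\mu\nu},\ \frac{\sqrt{2/3}}{m^2}\,\partial_\mu\partial_\nu Z_{\mu\nu}\Big).
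\end{equation}
By eq.(\ref{proj}), $Y=B^\dagger BZ$ on traceless tensors. With $J=(-\partial^2+m^2)Z$, eq.(\ref{Q}) gives
\begin{equation}
Q=\frac{f^2}2\int\left(|\partial X|^2+m^2|X|^2\right),\qquad \delta Q=f^2\int J\cdot\delta Y .
\end{equation}
Take $\delta Y=\chi Y$, with $\chi$ smooth and compactly supported. The Leibniz rule gives $B(\chi J)=(\chi+N)BJ$, where the matrix $N$ is linear in the first and second derivatives of $\chi$. Since $BJ=(-\partial^2+m^2)X$, we find (mollifying $J$ to justify the integrations by parts)
\begin{equation}
\delta Q=f^2\int\left\{\partial X\cdot\partial\left[(\chi+N^T)X\right]+m^2X\cdot(\chi+N^T)X\right\}.
\label{dQ}
\end{equation}

Far from the core $Y$ and $\sigma$ are small, and $Y$ is a good coordinate on $\M$. Give $Y,\partial Y$ weight one and $\sigma,\partial\sigma$ weight two. The lowest part of $F$ has weight four, and we call it $F_4$. By scaling, the quadratic part of $V$ obeys the same lower bound as $V$. Hence, for some $c>0$,
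\begin{equation}
F_4\ge c\,e,\qquad e\equiv(\partial\sigma)^2+\sigma^2+|\partial Y|^4+|Y|^4 .
\end{equation}
Under $\delta Y=\chi Y$, $\delta\sigma=2\chi\sigma$ we have
\begin{equation}
\delta F=\chi\left[4F_4+O(|Y|+|\sigma|)\,e\right]+O(|\partial\chi|)\,e .
\label{dF}
\end{equation}
Let $\chi$ rise from 0 to 1 between the radii $r$ and $r+1$, with $r$ large, and fall back to 0 across a unit annulus which we send to infinity. Let $I(r)$ be the integral of $e+|\partial X|^2+|X|^2$ over $|x|>r$, which is finite. Since $\delta E=0$, eqs.(\ref{dQ}) and (\ref{dF}) give
\begin{equation}
I(r+1)\le C\,[I(r)-I(r+1)]
\end{equation}
with $C$ independent of $r$. This is the familiar hole filling inequality, and it forces $I$ to decay exponentially.

Morrey's inequality on unit discs now gives pointwise exponential decay of $Y$, and the local elliptic estimate does the same for $\sigma$. The kernel that solves eq.(\ref{t}) is a singular integral at short distances and decays exponentially at large ones. So the local $W^{1,4}$ norms of $t$ decay exponentially too. In particular ${\cal L}$, which for a static field is the energy density, is absolutely integrable over the plane, and its integral is $E=\tau$.

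We turn to the value of the tension. The lower bound will hold for all maps into $\M$, with no symmetry assumed. It rests on two inequalities.

The first says that a continuous map $\Phi$ of the compactified plane into $\M$ with $q=1$ has
\begin{equation}
\int d^2x\,|\partial\Phi|^2\ge16\pi .
\label{bog}
\end{equation}
By conformal invariance and smoothing it is enough to consider smooth maps of $S^2$. We use two results of Sacks and Uhlenbeck \cite{SU}. For a compact simply connected target, $\pi_2$ is generated by classes that contain a harmonic map of least energy in its class. And a nonconstant harmonic sphere is a conformal branched minimal immersion. Since $\pi_2(\M)=Z_2$, the infimum of the left side of eq.(\ref{bog}) is twice the area of a branched minimal sphere.

Now $\M$ is totally geodesic in $SU(4)$, being the fixed set of transposition. Its sectional curvatures are therefore $\frac14|[A,A']|^2$ with orthonormal $A,A'\in su(4)$. Diagonalizing $A$ shows that
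\begin{equation}
|[A,A']|^2\le2|A|^2|A'|^2,
\label{comm}
\end{equation}
so they are at most $1/2$. The same then holds for the Gauss curvature of a minimal surface. Its integral over the sphere is at least $4\pi$, because branch points only increase it. The area is thus at least $8\pi$, which proves eq.(\ref{bog}).

The second inequality is pointwise:
\begin{equation}
|d\Psi|\le\min(2,w)\,|dU| .
\label{lip}
\end{equation}
By continuity we may assume that the eigenvalues $e^{i\theta_j}$ of $U$ are distinct. Those of $\Psi$ have phases $\theta_j-\sin\theta_j+\frac14\sum_l\sin\theta_l$. In the eigenbasis the diagonal part of $U^{-1}dU$ gets multiplied by the numbers $1-\cos\theta_j\le\min(2,w)$ and then projected on its traceless part.

An off diagonal entry is multiplied in modulus by the ratio of the differences of eigenvalues. Write the two phases involved as $\bar\theta\pm\gamma$ with $0<\gamma\le\pi/2$, and put $b=\cos\bar\theta$. Then $w\ge2(1-b\cos\gamma)$, and the ratio is
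\begin{equation}
\xi=\frac{|\sin(\gamma-b\sin\gamma)|}{\sin\gamma}\le1+|b|\le2 .
\end{equation}
If $b\le0$ then $w\ge2\ge\xi$. If $b>0$ we use $\gamma\le(2-\cos\gamma)\sin\gamma$, which follows by differentiation, to get
$\xi\le(1-\cos\gamma)+(1-b)\le2(1-b\cos\gamma)\le w$. This proves eq.(\ref{lip}).

It follows that $|\partial\Psi|^2\le2w|\partial U|^2$, and so
\begin{equation}
F\ge\kappa|\partial\Psi|^2+2\sqrt{\alpha\lambda}\;w|\partial U|^2\ge\big(\kappa+\sqrt{\alpha\lambda}\big)|\partial\Psi|^2 .
\end{equation}
The path $Ue^{-isY}$, $0\le s\le1$, shows that $\Psi$ has the same charge as $U$. By eq.(\ref{bog}), every configuration with $q=1$ satisfies
\begin{equation}
\int d^2x\,F\ge\tau_- .
\label{slice}
\end{equation}
Since $Q\ge0$, we have $\tau\ge\tau_-$.

For the upper bound, define $\tau_+$ as the infimum of $Q_++\int F$ over Lipschitz fields (\ref{ansatz}) of odd degree, with $\sigma=0$ and with $U=1$ outside a disc. By eq.(\ref{Qplus}), $\tau\le\tau_+$. Try
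\begin{equation}
u=0,\qquad n=\big(\cos\Theta(r),\ \sin\Theta(r)\cos\varphi,\ \sin\Theta(r)\sin\varphi\big),
\end{equation}
for which $|\partial U|^2=2(\Theta'^2+\sin^2\Theta/r^2)$. If $\Theta=\pi(1-r/D)$ for $r<D$ and $\Theta=0$ beyond, then $|\partial U|^2\le4\pi^2/D^2$. Also $|\partial Y|\le|\partial U|$, $|\partial\Psi|\le2|\partial U|$ and $|Y|^2\le2$, and by eq.(\ref{comm}) the Skyrme term is at most $\frac12\beta|\partial U|^4$. Therefore
\begin{equation}
\tau_+\le2\pi^3(f^2+8\kappa)+\frac{16\pi^5(\alpha+\beta/2)}{D^2}+\pi D^2(m^2f^2+V_1),
\end{equation}
and the best choice of $D$ gives eq.(\ref{upper}).

At large $\kappa$ one can do better. The field $\Psi$ has the same form as $U$, with $\Theta$ replaced by $\Theta-\sin\Theta$. Choose it to be a truncated Belavin--Polyakov lump \cite{BP},
\begin{equation}
\Theta-\sin\Theta=2\,\zeta(r/D)^3\arctan(1/r),
\end{equation}
where $0\le\zeta\le1$ is a smooth cutoff equal to 1 near the origin. The cube makes $\Theta$ Lipschitz. As $D\to\infty$, $\int|\partial\Psi|^2$ tends to $16\pi$. At fixed $D$ all other terms are finite and independent of $\kappa$. Taking $\kappa\to\infty$ and then $D\to\infty$ gives $\tau_+/\tau_-\to1$, so that $\tau=16\pi\kappa\,(1+o(1))$.

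It remains to see what the tube confines. The heavy sources are the objects on which $Z_2$ flux can end. Let such an object, of radius $\ell$, run along the perimeter of an $R\times T$ rectangle in the $(3,4)$ plane. Outside the distance $\ell$ from the perimeter we allow all Lipschitz fields which equal the vacuum far away and have $q=1$ on the spheres that link the perimeter. Inside we drop $F$, and continue $Y$ as an arbitrary Lipschitz traceless tensor. Then $S(R,T)$ is the infimum of $Q+\int F$.

Consider a point of the rectangle farther than $\ell$ from its perimeter. The transverse plane through it links the source once, and so has $q=1$. Dropping $Q$ and the derivatives along $x_3$ and $x_4$ only lowers the action. Applying eq.(\ref{slice}) to each such plane gives
\begin{equation}
S(R,T)\ge\tau_-\,(R-2\ell)(T-2\ell).
\end{equation}

Conversely, let $U_0(x)$ be any of the fields that enter the definition of $\tau_+$. At a point of the rectangle at distance $s$ from the perimeter put $U=U_0\big(x/\min(1,s/\ell)\big)$, and put $U=1$ over points outside the rectangle. Away from the source, $s$ is bounded below wherever $U\ne1$, so $U$ is Lipschitz uniformly in $R$ and $T$. Inside the source we multiply the corresponding $Y$ by $\sqrt{s^2+x^2}/\ell$, which makes it Lipschitz as well. The region $s<\ell$ then contributes $O(R+T)$ to $Q_++\int F$, and the rest contributes its area times the value of $Q_++\int F$ for $U_0$. This establishes eq.(\ref{area}) and completes the proof.

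The result has several limitations. Like the model of \cite{K1}, ours is not derived from the Yang Mills Lagrangian. The spectrum fixes its quadratic part, while the field space and the interactions are assumptions, and the treatment is classical. The interactions are not designed to preserve the Fierz--Pauli constraints, so on strong backgrounds one must expect additional modes, including ghosts \cite{BD}. We have proved that the charge is conserved and that the tube minimizes the Euclidean action in its symmetry class. We have not proved stability under real time perturbations, nor differentiability of the solution beyond what was stated.

The tube also cannot be axially symmetric. A rotation by $\pi$ about $z$ acts trivially on the matrices (\ref{ansatz}), so an axially symmetric field has $n(-x)=n(x)$ and even degree. In an ordinary sigma model one would combine rotations with an independent internal symmetry, but the Fierz--Pauli term ties the indices of $U$ to spacetime. The classical string thus has an angular collective coordinate. Whether quantum fluctuations give it a mass must be settled before one compares with lattice strings.

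Finally, the charge is that of $SU(2)$ and not of $SU(3)$. This cannot be improved with these glueballs. Charge conjugation reverses the $N$-ality $\nu$ of a flux tube and leaves the $0^{++}$ and $2^{++}$ fields unchanged. If $\nu$ can be read off from these fields, then $2\nu=0$ mod $N$. The oriented string of $SU(3)$ needs a $C$ odd field.

We draw two conclusions. A spin 2 glueball of positive norm does not imitate the dual photon in the way proposed in \cite{K1}. But the broader suggestion made there is correct: a Lorentz invariant theory with only a scalar and a tensor glueball in its spectrum can have flux tubes without any discontinuities, and these tubes confine heavy sources linearly.

\end{document}
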